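\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[a4paper,top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[H\"older invariance of characteristic exponents]
{A short proof of the H\"older invariance of characteristic exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Fernandes, Sampaio and Silva: a bi-$\alpha$-H\"older homeomorphism between two germs of complex plane curves, with $\alpha$ close enough to $1$, preserves the characteristic exponents and the intersection multiplicities of the branches. The proof for a branch applies the H\"older inequalities to one pair of points on each small circle, and the pair is supplied by the intermediate value theorem. The resulting estimate gives the best H\"older exponent between a plane branch and a smooth germ.
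\end{abstract}

\maketitle

\section{Introduction}

By classical work of Brauner, Burau, K\"ahler and Zariski, the characteristic exponents of the branches and their pairwise intersection multiplicities form a complete invariant of the embedded topology of a plane curve germ (see \cite{BK,W}). These numbers can also be read from the Euclidean distance on the curve alone. Their invariance under bi-Lipschitz homeomorphisms was shown by Pham and Teissier \cite{PT} for meromorphic maps, by Fernandes \cite{F} for subanalytic maps, and by Neumann and Pichon \cite{NP} in general. Fernandes, Sampaio and Silva \cite{FSS} extended it to a weaker equivalence.

\begin{definition}
Let $0<\alpha\leq 1$. A germ of homeomorphism $h\colon (X,0)\to (Y,0)$ between subsets of Euclidean spaces is \emph{bi-$\alpha$-H\"older} if, for some constant $K$ and all $p,p'\in X$ near $0$,
$$
\|h(p)-h(p')\|\leq K\|p-p'\|^{\alpha}
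\quad\mbox{and}\quad
\|p-p'\|\leq K\|h(p)-h(p')\|^{\alpha}.
$$
When such an $h$ exists, the two germs are called \emph{$\alpha$-H\"older homeomorphic}.
\end{definition}

\begin{theorem}[Fernandes--Sampaio--Silva]\label{thm:fss}
If two germs of complex analytic plane curves are $\alpha$-H\"older homeomorphic for every $\alpha\in(0,1)$, then some bijection between their branches preserves characteristic exponents and pairwise intersection multiplicities.
\end{theorem}

The goal of this paper is a simpler proof of this result, both for branches (Theorem \ref{thm:branches}) and for arbitrary curves (Theorem \ref{thm:curves}). For a branch $C$ with Puiseux parametrization $\gamma$, we consider the order $q_C(\zeta)$ of the distance from $\gamma(t)$ to $\gamma(\zeta t)$ as a function on the \emph{whole} unit circle. We show that a bi-$\alpha$-H\"older homeomorphism $C\to\tilde C$ forces
$$
q_{\tilde C}(\zeta)\geq\alpha^2 q_C(\zeta)\quad\mbox{for every }\zeta .
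$$
Since $q_C$ determines the characteristic exponents, the case of branches follows at once.

Let us compare this with earlier work. The proof in \cite{FSS} reduces the branches to a normal form, follows four test arcs through the homeomorphism, and splits into cases according to the number and the sizes of the exponents. In the Lipschitz setting, \cite{NP} follows the components of the curve in nested balls, and \cite{FHPS} recovers the exponents from a metric homology theory. The H\"older results of \cite{S,HNNV} hold in any dimension, and concern smoothness, normal embedding and tangent cones. The closest work is that of Bernard and Rangachev \cite[Proposition 4.8 and Corollary 4.9]{BR}. They constrain the multiplicity and the characteristic exponents of the image branch by showing that it must have enough sheets to receive each cluster of nearby sheets.

In the proof below no arcs or sheets have to be followed or counted. The reason is that any homeomorphism of $(\C,0)$ preserves a prescribed angle at \emph{some} pair of points of each small circle (Lemma \ref{lem:angle}), and one pair is enough. The same computation then covers all $\alpha$ and all pairs of branches, whatever their multiplicities. It is also sharp: Proposition \ref{prop:sharp} determines the best exponent between a plane branch and a smooth germ, which is left open in \cite[Section 4]{BR}.

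The ingredients themselves are known. Lemma \ref{lem:angle} is a form of the fact that a continuous periodic function has horizontal chords of every length (see \cite{Bo}, and \cite{H} for related chord theorems). Reading the characteristic exponents from differences of conjugate Puiseux series is classical, and is used in \cite{PT,F,NP}. The factor $\alpha^2$ arises as in \cite[Proposition 2.3]{FSS}. The passage to several branches also follows the plan of \cite{FSS}, except that we prove the facts quoted there. From the theory of curves we use only Puiseux's theorem and the standard definitions of the invariants.

\section{Preliminaries}

For nonnegative functions, $f\lesssim g$ means that $f\leq Kg$ near the origin for some constant $K$, and $f\approx g$ means that $f\lesssim g\lesssim f$. If $\rho^a\lesssim\rho^b$ along a sequence of positive numbers $\rho\to0$, then $a\geq b$. We denote by $S^1$ the unit circle of $\C$. A \emph{ray} is a closed half-line of $\C$ starting at $0$.

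A germ of homeomorphism $\varphi\colon(\C,0)\to(\C,0)$ sends the small positively oriented circles centered at $0$ to loops of winding number $d=\pm1$ about $0$, the sign being $+$ when $\varphi$ preserves orientation. We call $d$ the \emph{degree} of $\varphi$.

\begin{lemma}\label{lem:angle}
Let $\varphi\colon(\C,0)\to(\C,0)$ be a germ of homeomorphism of degree $d$, and let $\zeta\in S^1$. Every small circle $|t|=r$ contains a point $t$ such that $\varphi(\zeta t)$ and $\zeta^d\varphi(t)$ lie on the same ray.
\end{lemma}

\begin{proof}
Write $\zeta=e^{i\tau}$, and let $\theta(s)$, $s\in\R$, be a continuous argument of $\varphi(re^{is})$. The function $f(s)=\theta(s)-d\cdot s$ is $2\pi$-periodic. The difference $f(s+\tau)-f(s)$ is $\leq0$ at a maximum point of $f$ and $\geq0$ at a minimum point, so it vanishes at some $s$. There $\theta(s+\tau)=\theta(s)+d\cdot\tau$, and we take $t=re^{is}$.
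\end{proof}

\section{Plane branches}

We always choose unitary coordinates $(x,y)$ of $\C^2$ in which no branch under consideration is tangent to the $y$-axis. By Puiseux's theorem (see \cite[Chapter 2]{W}), a branch $C$ of multiplicity $n$ then has a holomorphic parametrization
$$
\gamma(t)=(t^n,y(t)),\qquad y(t)=\sum_{k\geq n}a_kt^k,
$$
which is a germ of homeomorphism $(\C,0)\to(C,0)$. Since $\ord y\geq n$,
\begin{equation}\label{eq:size}
\|\gamma(t)\|\approx|t|^n
\quad\mbox{and}\quad
\|\gamma'(t)\|\lesssim n|t|^{n-1}.
\end{equation}

Put $\beta_0=e_0=n$. As long as $e_{j-1}>1$, let $\beta_j$ be the least $k$ with $a_k\neq0$ and $e_{j-1}\nmid k$, and let $e_j=\gcd(e_{j-1},\beta_j)$. The process ends with $e_g=1$, and $\beta_0<\beta_1<\dots<\beta_g$ are the \emph{characteristic exponents} of $C$. A smooth branch has $n=1$ and $g=0$.

For $\zeta\in S^1$, define
$$
q_C(\zeta)=\frac1n\ord_t\big(\gamma(\zeta t)-\gamma(t)\big),
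$$
where the order of a pair of series is the smaller of the two orders. Thus $q_C(1)=\infty$, $q_C(\zeta^{-1})=q_C(\zeta)$, and for each fixed $\zeta\neq1$,
\begin{equation}\label{eq:q}
\|\gamma(\zeta t)-\gamma(t)\|\approx\|\gamma(t)\|^{q_C(\zeta)}.
\end{equation}

\begin{lemma}\label{lem:q}
There are exactly $n$ points $\zeta\in S^1$ with $q_C(\zeta)>1$, and the finite values of $q_C$ are $\beta_0/n,\dots,\beta_g/n$. In particular, $q_C$ determines the characteristic exponents of $C$.
\end{lemma}

\begin{proof}
We have $\gamma(\zeta t)-\gamma(t)=\big((\zeta^n-1)t^n,\ \sum_k a_k(\zeta^k-1)t^k\big)$. If $\zeta^n\neq1$, the order is $n=\beta_0$. If $\zeta^n=1$ and $\zeta\neq1$, then $\zeta^{e_{j-1}}=1\neq\zeta^{e_j}$ for some $1\leq j\leq g$. In this case $\zeta^{\beta_j}\neq1$, while the exponents of $y$ below $\beta_j$ are multiples of $e_{j-1}$, so the order is $\beta_j>n$. Each $j$ occurs, for $\zeta=\exp(2\pi i/e_{j-1})$.
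\end{proof}

The next lemma says that, up to a constant, the distance from a point of $C$ to the image of a ray is attained at the parameter of the same modulus.

\begin{lemma}\label{lem:ray}
If $|u|=|w|$ and $v,w$ lie on the same ray, then
$$
\|\gamma(w)-\gamma(u)\|\lesssim\|\gamma(v)-\gamma(u)\|,
$$
with a constant depending only on $\gamma$.
\end{lemma}

\begin{proof}
Integrating the bound \eqref{eq:size} for $\gamma'$ along the ray, and using $|w|=|u|$, we get
$$
\|\gamma(v)-\gamma(w)\|\lesssim\big||v|^n-|w|^n\big|\leq|v^n-u^n|\leq\|\gamma(v)-\gamma(u)\|.
$$
The triangle inequality concludes the proof.
\end{proof}

\section{Main results}

We treat branches first. The following is \cite[Theorem 4.1]{FSS}.

\begin{theorem}\label{thm:branches}
For any two plane branches $C$ and $\tilde C$ whose sequences of characteristic exponents differ, there is $\alpha_0\in(0,1)$ such that no homeomorphism $(C,0)\to(\tilde C,0)$ is bi-$\alpha$-H\"older with $\alpha_0<\alpha\leq1$. In particular, none is bi-Lipschitz.
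\end{theorem}

The whole argument can already be seen on the pair of curves of \cite[Example 4.2]{FSS}.

\begin{example}
Let $h$ be a bi-$\alpha$-H\"older homeomorphism from $y^2=x^5$ to $y^2=x^3$, and write $h(t^2,t^5)=(\varphi(t)^2,\varphi(t)^3)$. By Lemma \ref{lem:angle} with $\zeta=-1$, there are arbitrarily small $t\neq0$ for which $u=\varphi(t)$ and $v=\varphi(-t)$ lie on opposite rays. For these, $|u|^3\leq|u^3-v^3|\lesssim|t|^{5\alpha}\lesssim|u|^{5\alpha^2}$. Hence $\alpha^2\leq3/5$, which excludes $\alpha=4/5$.
\end{example}

In general, we replace $-1$ by an arbitrary rotation.

\begin{lemma}\label{lem:key}
If $h\colon(C,0)\to(\tilde C,0)$ is a bi-$\alpha$-H\"older homeomorphism of plane branches, then $q_{\tilde C}(\zeta)\geq\alpha^2q_C(\zeta)$ for all $\zeta\in S^1$.
\end{lemma}

\begin{proof}
We may assume $\zeta\neq1$. Let $\gamma,\tilde\gamma$ be the parametrizations of $C,\tilde C$, and let $d$ be the degree of $\varphi=\tilde\gamma^{-1}\circ h\circ\gamma$. Lemma \ref{lem:angle} gives arbitrarily small $t\neq0$ such that, with $u=\varphi(t)$ and $v=\varphi(\zeta t)$, the points $v$ and $\zeta^du$ lie on the same ray. With constants independent of $t$,
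\begin{align*}
\|\tilde\gamma(u)\|^{q_{\tilde C}(\zeta)}
&\approx\|\tilde\gamma(\zeta^du)-\tilde\gamma(u)\|
&&\mbox{by \eqref{eq:q}, as $q_{\tilde C}(\zeta^d)=q_{\tilde C}(\zeta)$,}\\
&\lesssim\|\tilde\gamma(v)-\tilde\gamma(u)\|
&&\mbox{by Lemma \ref{lem:ray},}\\
&\lesssim\|\gamma(\zeta t)-\gamma(t)\|^{\alpha}
&&\mbox{as $h$ is $\alpha$-H\"older,}\\
&\approx\|\gamma(t)\|^{\alpha q_C(\zeta)}
&&\mbox{by \eqref{eq:q},}\\
&\lesssim\|\tilde\gamma(u)\|^{\alpha^2q_C(\zeta)}
&&\mbox{as $h^{-1}$ is $\alpha$-H\"older and $h(0)=0$.}
\end{align*}
Since $\tilde\gamma(u)$ is nonzero and tends to $0$ with $t$, the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branches}]
By Lemma \ref{lem:q}, the functions $q_C$ and $q_{\tilde C}$ differ at some $\zeta\neq1$. Exchanging the branches if necessary, assume $q_{\tilde C}(\zeta)<q_C(\zeta)$. By Lemma \ref{lem:key}, we can take $\alpha_0=\sqrt{q_{\tilde C}(\zeta)/q_C(\zeta)}$.
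\end{proof}

We turn to curves with several branches. We need one more number for each pair of branches. The next proposition is classical, part (b) being a form of the intersection formula of Smith, Halphen and M.~Noether (see \cite[Chapter 4]{W}). We include a proof.

\begin{proposition}\label{prop:contact}
Let $C$ and $D$ be distinct plane branches, with multiplicities $n$ and $m$ and intersection multiplicity $C\cdot D$ at $0$. There is a number $\kappa=\kappa(C,D)\in[1,\infty)$ such that
\begin{itemize}
\item[(a)] $\dist(p,C)\approx\|p\|^{\kappa}$ for $p\in D$;
\item[(b)] $C\cdot D=m\sum_{\zeta^n=1}\min\{\kappa,q_C(\zeta)\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Parametrize $C$ by $\gamma(t)=(t^n,y(t))$ and $D$ by $\delta(t)=(t^m,z(t))$. For $\zeta^n=1$, put
$$
\kappa_\zeta=\frac1{nm}\ord_s\big(z(s^n)-y(\zeta s^m)\big).
$$
These numbers are at least $1$, and are finite because $C\neq D$. Let $\kappa$ be the largest of them. Replacing $\gamma(t)$ by a suitable $\gamma(\zeta t)$, which does not change $q_C$, we may assume $\kappa=\kappa_1$.

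(a) Write $p=\delta(s^n)$, so that $\|p\|\approx|s|^{nm}$. The points of $C$ with the same $x$-coordinate as $p$ are the $\gamma(\zeta s^m)$ with $\zeta^n=1$, and $\|p-\gamma(\zeta s^m)\|\approx\|p\|^{\kappa_\zeta}$. Hence $\dist(p,C)\lesssim\|p\|^\kappa$.

Conversely, let $c\in C$ be a nearest point to $p$. By taking a continuous $n$th root, lift the segment from $x(c)$ to $x(p)$ to a path in $C$ starting at $c$. It ends at some $c'=\gamma(\zeta s^m)$. By \eqref{eq:size} we have $\|\gamma'(t)\|\lesssim|(t^n)'|$, so the length of this path is $\lesssim|x(p)-x(c)|\leq\|p-c\|$. Therefore $\|p\|^\kappa\lesssim\|p-c'\|\lesssim\|p-c\|$.

(b) The branch $C$ has the reduced equation $F=0$, where $F(t^n,Y)=\prod_{\zeta^n=1}(Y-y(\zeta t))$. So
$$
C\cdot D=\ord_tF(\delta(t))=\frac1n\ord_sF(\delta(s^n))=m\sum_{\zeta^n=1}\kappa_\zeta .
$$
The series $z(s^n)-y(\zeta s^m)$ is the sum of $z(s^n)-y(s^m)$ and $y(s^m)-y(\zeta s^m)$, whose orders are $nm\kappa$ and $nm\,q_C(\zeta)$. If these orders differ, then $\kappa_\zeta=\min\{\kappa,q_C(\zeta)\}$. If they agree, then $\kappa_\zeta\geq\kappa$, and the same formula holds by the maximality of $\kappa$.
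\end{proof}

\begin{remark}
The number $\kappa(C,D)$ is the \emph{contact} used in \cite{FSS}, that is, the order in $r$ of the distance between $C\cap\{\|p\|\geq r\}$ and $D\cap\{\|p\|\geq r\}$, for small representatives. Indeed, this distance is $\gtrsim r^\kappa$ by (a), and the points $\gamma(s^m)$ and $\delta(s^n)$ with $|s|^{nm}=r$ show that it is $\lesssim r^\kappa$.
\end{remark}

The next statement contains Theorem \ref{thm:fss}, which is \cite[Theorem 4.7]{FSS}, as well as \cite[Theorem 4.6]{FSS}.

\begin{theorem}\label{thm:curves}
Given germs $X$ and $\tilde X$ of complex analytic curves at $0\in\C^2$, there is $\alpha_0\in(0,1)$ with the following property. Every bi-$\alpha$-H\"older homeomorphism $h\colon(X,0)\to(\tilde X,0)$ with $\alpha_0<\alpha\leq1$ induces a bijection between the branches, and for all branches $C\neq D$ of $X$,
\begin{itemize}
\item[i)] $h(C)$ has the same characteristic exponents as $C$ (also when $C$ is the only branch);
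\item[ii)] $\kappa(h(C),h(D))=\kappa(C,D)$ and $h(C)\cdot h(D)=C\cdot D$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $E\subset[1,\infty)$ consist of the finite values of the functions $q_C$ and of the numbers $\kappa(C,D)$, taken over the branches and pairs of distinct branches of each of the two curves. As $E$ is finite, we can choose $\alpha_0\in(0,1)$ with $\alpha_0^2\geq a/b$ for all $a<b$ in $E$. Then, for $\alpha>\alpha_0$,
\begin{equation}\label{eq:gap}
a,b\in E\ \mbox{ and }\ a\geq\alpha^2b\quad\Longrightarrow\quad a\geq b.
\end{equation}

The punctured branches are the connected components of a suitable punctured representative of the curve, so $h$ induces a bijection between the branches. Lemma \ref{lem:key} and \eqref{eq:gap}, applied to $h$ and to $h^{-1}$, give $q_{h(C)}=q_C$. By Lemma \ref{lem:q}, this proves i).

Put $\kappa=\kappa(C,D)$ and $\tilde\kappa=\kappa(h(C),h(D))$. For $p\in D$, Proposition \ref{prop:contact}(a) gives
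$$
\|h(p)\|^{\tilde\kappa}\approx\dist(h(p),h(C))\lesssim\dist(p,C)^\alpha\approx\|p\|^{\alpha\kappa}\lesssim\|h(p)\|^{\alpha^2\kappa}.
$$
So $\tilde\kappa\geq\alpha^2\kappa$, and $\tilde\kappa=\kappa$ by \eqref{eq:gap} and symmetry. Now $h$ preserves $n$, $m$, $\kappa$ and $q_C$, hence it preserves $C\cdot D$ by Proposition \ref{prop:contact}(b).
\end{proof}

The case $\alpha=1$, together with the topological classification recalled in the introduction, gives back the invariance theorem of \cite{PT,F,NP}.

\begin{corollary}
Bi-Lipschitz homeomorphic germs of complex analytic plane curves have the same embedded topological type.
\end{corollary}

We end with a complement, not used above, which shows that the factor $\alpha^2$ in Lemma \ref{lem:key} is optimal. Bernard and Rangachev \cite[Section 4]{BR} place the best exponent between a branch and a smooth germ in the interval $[1/\beta_g,\sqrt{n/\beta_g}]$. It was known from \cite{S} that this exponent can be arbitrarily close to $1$ for singular curves. A radial stretching shows that the upper bound is always attained.

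\begin{proposition}\label{prop:sharp}
A singular plane branch $C$ with characteristic exponents $(n,\beta_1,\dots,\beta_g)$ is $\alpha$-H\"older homeomorphic to $(\C,0)$ if and only if $\alpha\leq\sqrt{n/\beta_g}$.
\end{proposition}

\begin{proof}
For necessity, apply Lemma \ref{lem:key} with $\tilde C$ a line and $q_C(\zeta)=\beta_g/n$. For sufficiency we may assume $\alpha^2=n/\beta_g$, since on bounded sets a H\"older condition passes to smaller exponents. We first check that, uniformly in $\zeta\in S^1$,
\begin{equation}\label{eq:uniform}
|\zeta-1|\,|t|^{\beta_g}\lesssim\|\gamma(\zeta t)-\gamma(t)\|.
\end{equation}
Let $\eta$ be an $n$th root of unity nearest to $\zeta$. By \eqref{eq:size},
$$
\|\gamma(\zeta t)-\gamma(\eta t)\|\lesssim|\zeta-\eta|\,|t|^n\approx|\zeta^n-1|\,|t|^n\leq\|\gamma(\zeta t)-\gamma(t)\|.
$$
If $\eta=1$, this implies \eqref{eq:uniform}. Otherwise, Lemma \ref{lem:q} and the triangle inequality give $|t|^{\beta_g}\lesssim\|\gamma(\eta t)-\gamma(t)\|\lesssim\|\gamma(\zeta t)-\gamma(t)\|$, and \eqref{eq:uniform} follows again.

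Define a homeomorphism $H\colon(\C,0)\to(C,0)$ by $H(re^{i\theta})=\gamma(r^{\alpha/n}e^{i\theta})$. Take $z=re^{i\theta}$ and $z'=\rho e^{i\theta'}$ near $0$, with $\rho\leq r$ and $\omega=|\theta-\theta'|\leq\pi$, so that $|z-z'|\approx(r-\rho)+r\omega$. Integrating \eqref{eq:size} along an arc of circle and then along a ray, we get
$$
\|H(z)-H(z')\|\lesssim r^\alpha\omega+(r^\alpha-\rho^\alpha)\lesssim(r\omega)^\alpha+(r-\rho)^\alpha\lesssim|z-z'|^\alpha.
$$
In the other direction, comparing the moduli of the $x$-coordinates gives
$$
\|H(z)-H(z')\|\geq r^\alpha-\rho^\alpha\geq\alpha(r-\rho)\gtrsim(r-\rho)^{1/\alpha}.
$$
Finally, Lemma \ref{lem:ray}, \eqref{eq:uniform} and the equality $\alpha\beta_g/n=1/\alpha$ give
$$
\|H(z)-H(z')\|\gtrsim\|H(z)-H(re^{i\theta'})\|\gtrsim r^{1/\alpha}\omega\gtrsim(r\omega)^{1/\alpha}.
$$
Hence $|z-z'|\lesssim\|H(z)-H(z')\|^\alpha$, and $H$ is bi-$\alpha$-H\"older.
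\end{proof}

\end{document}
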